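\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Communication cost of entanglement transformations]{The communication cost of pure state entanglement transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{81P40; 81P45; 47B10; 15A42}
\keywords{entanglement transformation; communication cost; majorization; partial trace}

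\begin{abstract}
Let $\psi$ and $\phi$ be bipartite pure states. Nielsen's theorem describes, in terms of majorization, when $\psi$ can be converted into $\phi$ by local operations and an unlimited amount of classical communication. We determine how much communication is required, a question which goes back to Lo and Popescu in 1999. For arbitrary states, of finite or infinite Schmidt rank, and for every admissible error, including zero, the achievable numbers of bits and qubits are described by a two-sided majorization relation, to within eleven qubits. For purely classical communication, the same relation gives the cost to within $O(\log(1/\delta))$ bits if the error is allowed to change by $\delta$.
\end{abstract}
\maketitle

\section{Introduction}

The conversion of one entangled state into another is among the basic tasks of quantum information theory. Suppose that two parties, Alice and Bob, share a unit vector $\psi\in\cH_A\otimes\cH_B$ and wish to obtain a unit vector $\phi$. Throughout the paper, Hilbert spaces are separable and logarithms are to the base $2$. We write
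$$y=\lambda(\psi),\qquad x=\lambda(\phi)$$
for the decreasing eigenvalue sequences of the reduced density operators. Put
$$L_x(t)=\int_0^t x_{\lceil s\rceil}\,ds,\qquad t\ge0 .$$
Nielsen \cite{Nielsen} proved that, in finite dimensions, $\psi$ can be converted into $\phi$ by local operations and classical communication if and only if $y$ is majorized by $x$, that is,
\begin{equation}\label{nielsen}
L_y(t)\le L_x(t),\qquad t>0
\end{equation}
(see \cite{OBNM} for infinite dimensions). Condition \eqref{nielsen} gives no information on the length of the messages, and leaves the following question:
\begin{quote}
\emph{how much classical or quantum communication is needed to convert $\psi$ into $\phi$, exactly or with a prescribed error?}
\end{quote}

Lo and Popescu \cite{LP} raised this question and showed that $O(\sqrt n)$ bits suffice to dilute maximally entangled pairs into $n$ copies of a given state. Matching lower bounds for this task are due to Harrow and Lo \cite{HL} and to Hayden and Winter \cite{HW}. The bound in \cite{HW} applies to arbitrary states. It is expressed through a difference of R\'enyi entropies, later called the entanglement spread \cite{Harrow}; see \cite{vDH} for related bounds on quantum communication. The spread does not determine the cost (see Remark~\ref{rem:spread}).

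More is known about quantum communication when nothing may be discarded. Daftuar and Hayden \cite{DH} described the exact conversions in each finite dimension by a system of inequalities coming from Schubert calculus, which grows with the dimension. The closest predecessor of our results is the work of Coudron and Harrow \cite{CH}. They bounded the cost from above by a constant multiple of the $\ell_\infty$ earth mover's distance $d_\infty(x,y)$ between the logarithmic spectra, and from below by a smaller multiple of a smoothed version of this distance. To our knowledge, no criterion has been available which gives the cost for general states up to an additive constant. The purpose of this paper is to provide one.

We begin with the simplest case. Let $Q(x,y)$ be the least number of qubits whose transmission, together with local isometries, turns $\psi$ exactly into $\phi$. Equivalently, $Q(x,y)$ is the least $q$ such that some density operator on a space $\cH\otimes\C^{2^q}$ has spectrum $y$ while its partial trace over $\C^{2^q}$ has spectrum $x$. Define
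$$d(x,y)=\inf\left\{r\ge0:\ L_y(2^{-r}t)\le L_x(t)\le L_y(2^rt)\ \mbox{ for all }t>0\right\}.$$

\begin{theorem}\label{special}
For all probability sequences $x$ and $y$, we have
$$d(x,y)\le Q(x,y)\le\lceil d(x,y)\rceil+9 .$$
\end{theorem}

One always has $d\le d_\infty$, and $d_\infty$ is unbounded on the set of pairs with $d\le1$ (see Remark~\ref{rem:stochastic}).

We now turn to general protocols. The parties may exchange bits and qubits in both directions, and may attach and discard local systems free of charge. A protocol has \emph{error at most $\varepsilon$} if its output $\omega$ satisfies $\langle\omega\phi,\phi\rangle\ge1-\varepsilon^2$. Denote by $\cR_\varepsilon(\psi,\phi)$ the set of all pairs $(c,q)$ of non-negative integers such that $\psi$ can be converted into $\phi$ with error at most $\varepsilon$ by means of at most $c$ bits and $q$ qubits.

For probability sequences $y$ and $z$, we write $y\preceq_{c,q}z$ if
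\begin{equation}\label{sandwich}
L_y(2^{-q}t)\le L_z(t)\le L_y(2^{c+q}t),\qquad t>0 .
\end{equation}
For $q=0$, the first inequality is Nielsen's condition for passing from $y$ to $z$. The second one is Nielsen's condition for going back with the help of $c$ maximally entangled pairs of qubits (ebits). We measure the distance between decreasing probability sequences by
$$P(y,y')=\Big(1-\Big(\sum_i\sqrt{y_iy_i'}\Big)^2\Big)^{1/2}.$$
Denote by $\cM_\varepsilon(\psi,\phi)$ the set of all $(c,q)$ for which there are probability sequences $y'$ and $\sigma$ such that
$$P(y,y')\le\varepsilon\qquad\mbox{and}\qquad y'\preceq_{c,q}x\otimes\sigma .$$
The sequence $\sigma$ accounts for the entanglement which is discarded.

\begin{theorem}\label{main}
Let $\psi$ and $\phi$ be bipartite pure states and let $0\le\varepsilon<1$.
\begin{enumerate}
\item If $(c,q)\in\cR_\varepsilon(\psi,\phi)$, then $(c,q+1)\in\cM_\varepsilon(\psi,\phi)$.
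\item If $(c,q)\in\cM_\varepsilon(\psi,\phi)$, then $(c,q+10)\in\cR_\varepsilon(\psi,\phi)$.
\end{enumerate}
\end{theorem}

The error is the same on both sides, and the constants depend neither on the states nor on $\varepsilon$. Since ebits may be included in $\psi$, the theorem describes the entire trade-off between bits, qubits and entanglement. By teleportation, the ten qubits in (2) can be replaced with ten ebits and twenty bits.

Our second main result concerns classical communication with no additional entanglement at all.

\begin{theorem}\label{classical}
Let $\psi$ and $\phi$ be bipartite pure states, let $\varepsilon\ge0$ and $\delta>0$ satisfy $\varepsilon+\delta<1$, and put $k=\lceil6\log(1/\delta)\rceil+10$.
\begin{enumerate}
\item If $(c,0)\in\cR_\varepsilon(\psi,\phi)$, then $(c+k,0)\in\cM_{\varepsilon+\delta}(\psi,\phi)$.
\item If $(c,0)\in\cM_\varepsilon(\psi,\phi)$, then $(c+k,0)\in\cR_{\varepsilon+\delta}(\psi,\phi)$.
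\end{enumerate}
\end{theorem}

These theorems do not give the classical cost when neither extra entanglement nor extra error is tolerated. Remark~\ref{rem:slack} shows that \eqref{sandwich} cannot do so. We have not tried to optimize the constants.

Subtracting the two inequalities in \eqref{sandwich} with $q=0$, we obtain
$$L_y(b)-L_y(2^ca)\le L_z(b)-L_z(a),\qquad 0\le2^ca\le b .$$
This is the uniform submajorization of Kalton and Sukochev \cite{KS}, who related it to finite convex combinations of rearrangements. The proof of Theorem~\ref{classical}(2) is a quantitative argument of the same kind, in which the number of terms is linear in $2^c$.

The proof of Theorem~\ref{main}(2) moves weight between maximally entangled blocks of different sizes, as do the protocols in \cite{Harrow,CH}. It has two further ingredients. Lemma~\ref{flatten} brings an arbitrary state to such a block form, without error, by means of three qubits. Lemma~\ref{cshift} moves weight across $c-1$ dyadic scales by means of $c$ classical bits, again without error.

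\section{Preliminaries}

We refer to \cite{NC} for quantum operations and fidelity, and to \cite{Simon} for inequalities between singular values.

\subsection{Spectra}
A \emph{spectrum} is a countable summable family of non-negative numbers. We identify families which differ by a reordering or by zero terms, and list the terms in decreasing order. A probability sequence is a spectrum with sum $1$. We regard a spectrum $x$ also as the function $t\mapsto x_{\lceil t\rceil}$ on $(0,\infty)$. The function $L_x$ is concave, non-decreasing and linear between consecutive integers. The union of $x$ and $y$ is denoted by $x\oplus y$, the family $(x_iy_j)$ by $x\otimes y$, and the uniform distribution on $n$ points by $\pi_n$.

For a positive trace class operator $\rho$, let $L_\rho$ be the function associated with its eigenvalues. Ky Fan's principle states that
\begin{equation}\label{fan}
L_\rho(t)=\sup\{\Tr(a\rho):\ 0\le a\le{\bf 1},\ \Tr a\le t\}.
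\end{equation}
In particular,
\begin{equation}\label{union}
L_{\oplus_jx^j}(t)=\sup\Big\{\sum_jL_{x^j}(t_j):\ t_j\ge0,\ \sum_jt_j\le t\Big\},
\end{equation}
where it suffices to take finitely supported families $(t_j)$. We shall use two further standard estimates. The first one is
\begin{equation}\label{sum}
L_{\rho_0\oplus\rho_1}\le L_{\rho_0+\rho_1}\le L_{\rho_0}+L_{\rho_1}.
\end{equation}
Both inequalities follow from \eqref{fan}; for the left one, test $\rho_0+\rho_1$ on the supremum of two finite rank projections. The second one concerns the partial trace $\rho'$ over $\C^n$ of a positive operator $\rho$ on $\cH\otimes\C^n$ (cf.\ \cite{vDH,DH}). Since $\Tr(a\rho')=\Tr((a\otimes{\bf 1})\rho)$, we have
\begin{equation}\label{ptrace}
L_{\rho'}(t)\le L_\rho(nt).
\end{equation}

The two reduced operators (marginals) of a vector $\xi\in\cH_A\otimes\cH_B$ have the same spectrum $\lambda(\xi)$. Unit vectors with equal spectra are converted into each other by local operations. By von Neumann's trace inequality,
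\begin{equation}\label{vN}
|\langle\xi,\xi'\rangle|\le\sum_i\sqrt{\lambda_i(\xi)\lambda_i(\xi')},
\end{equation}
with equality if $\xi$ and $\xi'$ have the same Schmidt vectors in the same order. Thus $P$ is the trace distance between two pure states aligned in this way, and so it satisfies the triangle inequality.

\subsection{Protocols}
A protocol consists of finitely many steps. At each step, one party applies a local quantum operation, or sends a bit or a qubit to the other party. The choice of the next step may depend on the bits sent so far. In a \emph{$(c,q)$-protocol}, at most $c$ bits and $q$ qubits are sent in every run. Shared randomness would make no difference, because $\langle\omega\phi,\phi\rangle$ is linear in $\omega$.

By Stinespring's theorem, we may attach all ancillas at the beginning, in a product state, and postpone all discarding to the end. Every step is then of one of the following types:
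\begin{enumerate}
\item a party applies a unitary operator from its space onto another space;
\item a party hands a tensor factor $\C^2$ of its space to the other party;
\item a party measures a tensor factor $\C^2$ of its space in the standard basis and announces the result, after which this factor is removed.
\end{enumerate}
A $(c,q)$-protocol has at most $2^c$ transcripts $m$, that is, complete sequences of announced bits. It can be run on any vector $\xi$ of the initial space, ancillas included. It then produces an unnormalized vector $\xi_m\in\cH_A^m\otimes\cH_B^m$ for each $m$, and the map
\begin{equation}\label{unitary}
U:\xi\mapsto(\xi_m)_m\in\bigoplus_m\cH_A^m\otimes\cH_B^m
\end{equation}
is unitary. The output registers are tensor factors of $\cH_A^m$ and $\cH_B^m$, and the remaining factors are discarded.

\begin{definition}
Let $y$ and $z$ be probability sequences. We write $y\sim_qz$ if some unit vector in a space $\cH\otimes\C^{2^q}\otimes\cK$ has marginals with spectra $z$ on $\cH$ and $y$ on $\cK$. We write $y\to_cz$ if some density operator with spectrum $y$ is the arithmetic mean of $2^c$ density operators with spectrum $z$.
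\end{definition}

The next lemma is well known (cf.\ \cite{Nielsen,HL,DH}).

\begin{lemma}\label{basic}
A pure state with spectrum $y$ can be converted exactly into a prescribed pure state with spectrum $z$ by sending $q$ qubits if $y\sim_qz$, and by sending $c$ bits if $y\to_cz$. The relation $\sim_q$ is symmetric, and $y\sim_qz\sim_{q'}x$ implies $y\sim_{q+q'}x$.
\end{lemma}

\begin{proof}
Let $y\sim_qz$. If Alice holds $\cH\otimes\C^{2^q}$ and Bob holds $\cK$, then the vector in the definition has spectrum $y$. After Alice sends the middle factor, it has spectrum $z$.

Let $\rho=2^{-c}\sum_j\rho_j$ witness that $y\to_cz$. Choose vectors $\xi_j$ whose marginals on Bob's side are $\rho_j$. The vector $2^{-c/2}\sum_je_j\otimes\xi_j$, with the first factor held by Alice, has spectrum $y$. Alice measures $j$ and announces it. The parties are left with the known vector $\xi_j$, whose spectrum is $z$.

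Symmetry is obvious. By purification, $y\sim_qz$ means that some $\rho$ on $\cH\otimes\C^{2^q}$ with spectrum $y$ has a partial trace $\rho'$ on $\cH$ with spectrum $z$. Let $\omega$ on $\cH'\otimes\C^{2^{q'}}$ witness in the same way that $z\sim_{q'}x$. Take a partial isometry $V$ with $V\rho'V^*=\omega$ whose initial space is the support of $\rho'$. Then $(V\otimes{\bf 1})\rho(V\otimes{\bf 1})^*$ witnesses that $y\sim_{q+q'}x$.
\end{proof}

\section{Lower estimate of the communication cost}

We first follow the functions $L$ through a protocol.

\begin{lemma}\label{track}
Suppose that a $(c,q)$-protocol is run on a vector $\xi$. Let $y=\lambda(\xi)$ and $z^m=\lambda(\xi_m)$. Then, for all $t>0$,
$$L_y(t)\le\sum_mL_{z^m}(2^qt)\qquad\mbox{and}\qquad L_{\oplus_mz^m}(t)\le L_y(2^qt).$$
\end{lemma}

\begin{proof}
We use induction on the maximal number of steps. The assertion is trivial for the empty protocol, and local unitaries do not change spectra.

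Suppose that the first step is the transmission of a qubit, and let $\tilde y$ be the new spectrum. Applying \eqref{ptrace} to the sender and to the receiver, we get $L_{\tilde y}(t)\le L_y(2t)$ and $L_y(t)\le L_{\tilde y}(2t)$. It remains to apply the induction hypothesis to the rest of the protocol, which is a $(c,q-1)$-protocol.

Suppose that the first step is the announcement of a bit, and let $y^0,y^1$ be the spectra of the two resulting vectors. The receiver's marginal of $\xi$ is the sum of the receiver's marginals of these two vectors. By \eqref{sum},
$$L_{y^0\oplus y^1}\le L_y\le L_{y^0}+L_{y^1}.$$
The right inequality and the induction hypothesis give the first assertion. By \eqref{union} and the induction hypothesis, $L_{\oplus_mz^m}(t)\le L_{y^0\oplus y^1}(2^qt)$, so the left inequality gives the second one.
\end{proof}

The discarded state may depend on the transcript. The following lemma replaces all these states with a single one.

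\begin{lemma}\label{merge}
Let $\tau^1,\dots,\tau^N$ be spectra whose union $\tau$ is a probability sequence, and let $K\ge1$ be an integer. Divide the decreasing sequence $\tau$ into consecutive blocks of length $KN$, and let $\sigma_n$ be the sum of the $n$-th block. Then, for every spectrum $x$ and all $t>0$,
$$L_{x\otimes\sigma}(t)\le L_{x\otimes\tau}(KNt)\qquad\mbox{and}\qquad\sum_{m=1}^NL_{x\otimes\tau^m}(t)\le L_{x\otimes\sigma}\big((1+K^{-1})t\big).$$
\end{lemma}

\begin{proof}
By \eqref{union}, $L_{x\otimes\sigma}(t)$ is the supremum of the sums $\sum_n\sigma_nL_x(s_n)$ with $\sum_ns_n\le t$. Repeating each $s_n$ exactly $KN$ times, we obtain the first inequality.

Again by \eqref{union}, the left-hand side of the second inequality is at most the supremum of $\sum_j\tau_jL_x(t_j)$ over finitely supported families with $0\le t_j\le t$ and $\sum_jt_j\le Nt$. By the rearrangement inequality, we may assume that $(t_j)$ is decreasing. Let $s_n$ be the first term of its $n$-th block. Then $s_1\le t$, and $s_{n+1}$ is at most the mean of the $n$-th block. Hence $\sum_ns_n\le t+t/K$, and
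$$\sum_j\tau_jL_x(t_j)\le\sum_n\sigma_nL_x(s_n)\le L_{x\otimes\sigma}\big((1+K^{-1})t\big).$$
This completes the proof.
\end{proof}

\begin{proposition}\label{lower}
Let $0\le\varepsilon<1$, let $(c,q)\in\cR_\varepsilon(\psi,\phi)$ and let $K\ge1$ be an integer. There are probability sequences $y'$ and $\sigma$ such that $P(y,y')\le\varepsilon$ and
$$L_{y'}(t)\le L_{x\otimes\sigma}\big((1+K^{-1})2^qt\big),\qquad L_{x\otimes\sigma}(t)\le L_{y'}(K2^{c+q}t),\qquad t>0 .$$
\end{proposition}

\begin{proof}
Let $\xi$ be the vector $\psi$ together with the ancillas, so that $\lambda(\xi)=y$. Projecting the output registers of $\xi_m$ onto $\phi$, we obtain a vector $\phi\otimes\gamma_m$, where $\gamma_m$ belongs to the discarded factors. By assumption,
$$F:=\sum_m\norm{\gamma_m}^2\ge1-\varepsilon^2>0 .$$
With $U$ as in \eqref{unitary}, consider the unit vector
$$\xi'=F^{-1/2}\,U^{-1}\big((\phi\otimes\gamma_m)_m\big),$$
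and put $y'=\lambda(\xi')$. Since $\langle\xi,\xi'\rangle=F^{1/2}$, it follows from \eqref{vN} that $P(y,y')\le\varepsilon$.

When the protocol is run on $\xi'$, it produces vectors with spectra $x\otimes\tau^m$, where $\tau^m=\lambda(F^{-1/2}\gamma_m)$. Adding zero spectra if necessary, we may assume that there are $N=2^c$ of them. The two inequalities now follow from Lemmas~\ref{track} and~\ref{merge}.
\end{proof}

\section{Proof of Theorems \ref{special} and \ref{main}}

We need K\H{o}nig's theorem \cite[Chapter 20]{Schrijver}: the edges of a finite bipartite multigraph of maximal degree at most $n$ can be coloured with $n$ colours so that adjacent edges receive different colours. By compactness, the same is true for countable graphs.

\begin{lemma}\label{sparse}
Let $(f(i,w))$ be a non-negative matrix with at most $2^q$ non-zero entries in every row and in every column. If its row sums form the probability sequence $y$ and its column sums form $z$, then $y\sim_qz$.
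\end{lemma}

\begin{proof}
Give the non-zero entries colours $\chi(i,w)\in\{1,\dots,2^q\}$ so that no colour is repeated in a row or in a column. Consider the unit vector
$$\sum_{f(i,w)>0}\sqrt{f(i,w)}\;e_i\otimes e_{\chi(i,w)}\otimes e_w .$$
Distinct entries give distinct vectors $e_{\chi(i,w)}\otimes e_w$. Therefore, the first marginal is diagonal, and its diagonal consists of the row sums. In the same way, the third marginal is diagonal with the column sums on the diagonal.
\end{proof}

Let $W_k=\{0,1\}^k$ be the set of binary words of length $k\ge0$, and let $W=\bigcup_kW_k$. Given a probability distribution $m=(m_k)_{k\ge0}$, we assign the weight $2^{-k}m_k$ to every word in $W_k$. The resulting spectrum is denoted by
$$[m]=\bigoplus_{k\ge0}m_k\pi_{2^k}.$$
The following lemma is the reason why the constants in Theorem~\ref{main} do not depend on the error.

\begin{lemma}\label{flatten}
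For every probability sequence $y$, there is a probability distribution $m$ such that $y\sim_3[m]$ and
\begin{equation}\label{partial}
L_y(2^k-1)\le m_0+\dots+m_k\le L_y(2^{k+1}-1),\qquad k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B_k=\{2^k,\dots,2^{k+1}-1\}$ and $h_k=y_{2^k}$. For $i\in B_k$, write
$$y_i=h_{k+1}+r_i,\qquad\mbox{so that}\quad0\le r_i\le h_k .$$
Define
$$m_0=r_1,\qquad m_k=2^{k-1}h_k+\sum_{i\in B_k}r_i,\quad k\ge1 .$$
Then $m_0+\dots+m_k=\sum_{i<2^k}y_i+\sum_{i\in B_k}r_i$. This proves \eqref{partial} and shows that $\sum_km_k=1$.

We construct a matrix $f$ indexed by $\mathbb N\times W$. In the column of the empty word, we put $r_1$ in the first row and zeros elsewhere. If $k\ge1$ and $h_k=0$, then $m_k=0$, and the columns indexed by $W_k$ are zero. If $k\ge1$ and $h_k>0$, we divide an interval of length $m_k$ in two ways.
\begin{itemize}
\item We divide it into $2^k$ equal \emph{cells}, indexed by $W_k$. Their common length lies between $h_k/2$ and $3h_k/2$.
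\item We divide it into consecutive \emph{pieces}. For each $i\in B_{k-1}$ in turn, we lay down three pieces of lengths $h_k$, $r_{2i}$, $r_{2i+1}$, and label them $i$, $2i$, $2i+1$, respectively.
\end{itemize}
Let $f(i,w)$ be the length of the part of the cell $w$ which is labelled $i$.

The column sums of $f$ form $[m]$. An index $i\in B_k$ receives $r_i$ from the columns in $W_k$ and $h_{k+1}$ from the columns in $W_{k+1}$, so the $i$-th row sum is $y_i$.

A piece is at most twice as long as a cell, and so it overlaps at most three cells. Hence every row has at most six non-zero entries. A cell which overlaps eight pieces contains six consecutive pieces. Two of these have length $h_k$, which is impossible. Hence every column has at most seven non-zero entries. By Lemma~\ref{sparse}, $y\sim_3[m]$.
\end{proof}

In the next two lemmas, $(p_{kl})_{k,l\ge0}$ is a probability distribution with marginals $m_k=\sum_lp_{kl}$ and $m'_l=\sum_kp_{kl}$.

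\begin{lemma}\label{qshift}
If $p_{kl}=0$ whenever $|k-l|>q$, then $[m]\sim_{q+2}[m']$.
\end{lemma}

\begin{proof}
For $u\in W_k$ and $w\in W_l$, put $f(u,w)=2^{-\max\{k,l\}}p_{kl}$ if one of the two words is a prefix of the other, and $f(u,w)=0$ otherwise. For $u\in W_k$, we have $\sum_{w\in W_l}f(u,w)=2^{-k}p_{kl}$. Thus the row sums form $[m]$ and, by symmetry, the column sums form $[m']$. Every row and every column has at most $q+(1+2+\dots+2^q)\le2^{q+2}$ non-zero entries. It remains to apply Lemma~\ref{sparse}.
\end{proof}

\begin{lemma}\label{cshift}
If $c\ge2$ and $p_{kl}=0$ unless $1\le l-k\le c-1$, then $[m']\to_c[m]$.
\end{lemma}

\begin{proof}
Extend every $j\in\{0,1\}^c$ to a sequence $(j_n)_{n\ge1}$ of period $c$. For $u\in W_k$ and $l>k$, consider the word
$$w(u,l,j)=(u_1,\dots,u_k,\;1-j_{k+1},\;j_{k+2},\dots,j_l)\in W_l ,$$
and put
$$\zeta_{u,j}=\sum_{l=k+1}^{k+c-1}(-1)^{j_{l+1}}\sqrt{2^{-k}p_{kl}}\;e_{w(u,l,j)}\in\ell_2(W).$$

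Fix $j$. The word $w(u,l,j)$ determines $l$, which is its length. It determines $k$, since $k+1$ is the last position at which it differs from $j$. Hence it determines $u$. Consequently, the vectors $\zeta_{u,j}$, $u\in W$, have disjoint supports, and $\norm{\zeta_{u,j}}^2=2^{-k}m_k$ for $u\in W_k$. Therefore, the operator
$$\rho_j=\sum_{u\in W}\zeta_{u,j}\zeta_{u,j}^*$$
has spectrum $[m]$.

Now fix $u\in W_k$ and let $j$ be uniformly distributed. The bits $j_{k+1},\dots,j_{k+c}$ are independent and uniform. In the expansion of $\zeta_{u,j}\zeta_{u,j}^*$, a term involving two lengths $l<l'$ is the product of $(-1)^{j_{l'+1}}$ and an operator which depends only on $j_{k+1},\dots,j_{l'}$. Since $l'+1\le k+c$, its mean is zero. Further, $w(u,l,j)$ is uniformly distributed over the $2^{l-k}$ extensions of $u$ in $W_l$. Summing over $u$, we obtain
$$2^{-c}\sum_j\rho_j=\sum_{k,l}2^{-l}p_{kl}\sum_{w\in W_l}e_we_w^* .$$
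This operator has spectrum $[m']$.
\end{proof}

\begin{proposition}\label{upper}
If $y\preceq_{c,q}z$, then a pure state with spectrum $y$ can be converted exactly into a pure state with spectrum $z$ by means of $c$ bits and $q+10$ qubits. If $c=0$, then $y\sim_{q+9}z$.
\end{proposition}

\begin{proof}
Let $m^y$ and $m^z$ be the distributions given by Lemma~\ref{flatten}, and denote their partial sums by $M^y_k$ and $M^z_k$. By \eqref{partial} and \eqref{sandwich},
$$M^y_k\le L_y(2^{k+1}-1)\le L_z(2^{k+q+1}-1)\le M^z_{k+q+1}.$$
In the same way, $M^z_k\le M^y_{k+c+q+1}$. Let $s$ be uniformly distributed on $(0,1)$. The random variables
$$a=\min\{k:M^y_k\ge s\},\qquad b=\min\{k:M^z_k\ge s\}$$
have distributions $m^y$ and $m^z$, and they satisfy
$$-q-1\le a-b\le c+q+1 .$$

If $c\le1$, then $|a-b|\le q+c+1$, and Lemmas~\ref{flatten} and~\ref{qshift} give
$$y\sim_3[m^y]\sim_{q+c+3}[m^z]\sim_3z .$$
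If $c\ge2$, let $r$ be the point of $\{1,\dots,c-1\}$ nearest to $a-b$, and let $m'$ be the distribution of $b+r$. Then $|a-(b+r)|\le q+2$, and Lemmas~\ref{flatten}, \ref{qshift} and~\ref{cshift} give
$$y\sim_3[m^y]\sim_{q+4}[m']\to_c[m^z]\sim_3z .$$
In both cases, the assertion follows from Lemma~\ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
If $y\sim_qx$, then \eqref{ptrace} and the symmetry of $\sim_q$ yield $L_x(t)\le L_y(2^qt)$ and $L_y(t)\le L_x(2^qt)$. Hence $d(x,y)\le Q(x,y)$. Conversely, if $q=\lceil d(x,y)\rceil$ is finite, then $y\preceq_{0,q}x$ by the continuity of $L_y$. By Proposition~\ref{upper}, $y\sim_{q+9}x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Proposition~\ref{lower} with $K=1$.

To prove (2), let $P(y,y')\le\varepsilon$ and $y'\preceq_{c,q}x\otimes\sigma$. Enlarging the local spaces if necessary, take a vector $\psi'$ with spectrum $y'$ and with the same Schmidt vectors as $\psi$. Then $|\langle\psi,\psi'\rangle|^2\ge1-\varepsilon^2$. By Proposition~\ref{upper}, some $(c,q+10)$-protocol converts $\psi'$ into $\phi\otimes\gamma$, where $\lambda(\gamma)=\sigma$, and then discards $\gamma$. Quantum operations do not decrease fidelity. Therefore, the output $\omega$ of the same protocol on the input $\psi$ satisfies $\langle\omega\phi,\phi\rangle\ge1-\varepsilon^2$.
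\end{proof}

\begin{remark}\label{rem:stochastic}
Relation \eqref{sandwich} has a probabilistic form. Given a probability sequence $x$, choose an index $i$ with probability $x_i$ and, independently, a uniform point $s\in(0,1)$. Put $V_x=-\log(sx_i)$. For $a>0$,
$$\Pr(V_x\ge-\log a)=\sum_i\min\{x_i,a\}=1-\sup_{t\ge0}\big(L_x(t)-at\big).$$
By Legendre duality, \eqref{sandwich} says that $V_z$ is stochastically dominated by $V_y+q$, and $V_y$ by $V_z+c+q$. Passing to quantile functions, we see that $y\preceq_{c,q}z$ if and only if there is a coupling with
\begin{equation}\label{coupling}
-q\le V_y-V_z\le c+q .
\end{equation}
In the same way, $d(x,y)$ is the $\ell_\infty$ earth mover's distance between the laws of $V_x$ and $V_y$. The distance $d_\infty$ of \cite{CH} is obtained by omitting the factor $s$. Using the same $s$ for both sequences, we get $d\le d_\infty$. For $x=(1)$ and $y=(1-\eta,\eta)$ with $0<\eta\le1/2$, we have $d(x,y)\le1$, whereas $d_\infty(x,y)=\log(1/\eta)$.
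\end{remark}

\begin{remark}\label{rem:spread}
Let $y=\frac12\pi_1\oplus\frac12\pi_{n^2}$ and $x=\frac12\pi_1\oplus\frac12\pi_n$. Then \eqref{nielsen} holds. The entanglement spread, that is, the logarithm of the rank times the largest eigenvalue, is smaller for $x$ than for $y$. Nevertheless, every exact $(c,q)$-protocol satisfies $c+2q\ge\log n-4$.

Indeed, by Theorem~\ref{main}, $y\preceq_{c,q+1}z$ for some $z=x\otimes\sigma$. With probability at least $3/4$, the variable $V_y$ lies in $[1,3]+\{0,2\log n\}$. By \eqref{coupling}, $V_z$ lies with probability at least $3/4$ in a set $G=J+\{0,2\log n\}$, where $J$ is an interval of length $c+2q+4$. On the other hand, the law of $V_z$ is the mean of a probability measure and its translate by $\log n$. Hence $G$ contains two points at distance $\log n$, which forces $|J|\ge\log n$.
\end{remark}

\section{Proof of Theorem \ref{classical}}

A non-negative matrix is \emph{doubly substochastic} if all its row and column sums are at most $1$. We recall a theorem of Calder\'on \cite{Calderon} (see also \cite[Chapter 3, Section 2]{BS}). Let $f,g\ge0$ be integrable functions on $(0,\infty)$ whose decreasing rearrangements satisfy $\int_0^tg^*\le\int_0^tf^*$ for all $t>0$. Then $g=Tf$ for some positive operator $T$ which is a contraction on both $L_1$ and $L_\infty$.

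\begin{lemma}\label{band}
Let $y$ and $z$ be probability sequences such that $L_y(t)\le L_z(t)\le L_y(Nt)$ for all $t>0$, where $N\ge1$, and let $0<\eta<1$. There is a finitely supported doubly substochastic matrix $S$ such that
$$Sz\le(1-\eta)y,\qquad\sum_l(Sz)_l=(1-\eta)^2,\qquad S_{li}=0\ \mbox{ for }\ l>3Ni/\eta .$$
\end{lemma}

\begin{proof}
On $[0,1-\eta]$, consider the continuous increasing functions $u=L_z^{-1}$ and $v=L_y^{-1}$. By assumption, $u\le v\le Nu$. Hence the function $D=v-(1-\eta)u$ satisfies $\eta v\le D\le v$. Put $s_0=0$ and
$$s_j=\max\{s\in[0,1-\eta]:D(s)\le2^j\},\qquad j\ge1,$$
and let $J$ be the first index with $s_J=1-\eta$. For $1\le j<J$, we have $D(s_j)=2^j$, and $D>2^j$ to the right of $s_j$. Therefore, for all $0\le j<J$,
\begin{equation}\label{sun}
D(s)\ge D(s_j)\ \mbox{ on }[s_j,s_{j+1}],\qquad v(s_{j+1})\le\frac{2^{j+1}}{\eta}\le\frac{2N}{\eta}\max\{1,u(s_j)\}.
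\end{equation}

Let $I_j=(u(s_j),u(s_{j+1})]$ and $I_j'=(v(s_j),v(s_{j+1})]$. Put
$$F(t)=\int_0^t(z\chi_{I_j})^*,\qquad G(t)=\int_0^t(y\chi_{I'_j})^* .$$
For $s\in[s_j,s_{j+1}]$, the numbers $t=v(s)-v(s_j)$ and $t'=u(s)-u(s_j)$ satisfy $G(t)=s-s_j=F(t')$. By \eqref{sun}, $t\ge(1-\eta)t'$. Since $F$ is concave and non-decreasing, it follows that $F(t)\ge(1-\eta)G(t)$. This remains true for $t>|I_j'|$, where $G$ is constant. Thus there is a positive contraction $T_j$ on $L_1$ and $L_\infty$ with $T_j(z\chi_{I_j})=(1-\eta)y\chi_{I_j'}$.

The operator $Tf=\sum_{j<J}\chi_{I_j'}T_j(f\chi_{I_j})$ is again a positive contraction on both spaces, and $Tz=(1-\eta)y\chi_{(0,v(1-\eta)]}$. Define
$$S_{li}=\int_{l-1}^lT\chi_{(i-1,i]} .$$
This matrix is finitely supported and doubly substochastic. Since $(Sz)_l=\int_{l-1}^lTz$, it has the first two properties. If $S_{li}>0$, then $i>u(s_j)$ and $l-1<v(s_{j+1})$ for some $j$. By \eqref{sun}, $l\le1+2Ni/\eta\le3Ni/\eta$.
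\end{proof}

The next lemma is the rounding argument of Shmoys and Tardos \cite{ST}. We include a proof of the form that we need.

\begin{lemma}\label{round}
Let $S$ be a finitely supported doubly substochastic matrix, let $z$ be a spectrum and let $M\ge1$ be an integer. Suppose that numbers $b_l\ge0$ satisfy $z_i\le b_l$ whenever $S_{li}>0$. Then there are $M$ finitely supported partial permutation matrices whose arithmetic mean $R$ satisfies
$$(Rz)_l\le(Sz)_l+b_l/M\ \mbox{ for all }l,\qquad\sum_l(Rz)_l\ge\sum_l(Sz)_l .$$
\end{lemma}

\begin{proof}
For each $l$, place consecutive intervals of lengths $MS_{l1},MS_{l2},\dots$ in $(0,M]$, starting from $0$. For $1\le n\le M$, let $a_{(l,n),i}$ be the length of the part of the $i$-th interval which lies in $(n-1,n]$. The matrix $a$ has row sums at most $1$ and column sums at most $M$.

Consider the non-negative matrices which obey these bounds and vanish wherever $a$ does. They form a polytope with integer vertices, because the incidence matrix of a bipartite graph is totally unimodular \cite[Chapter 18]{Schrijver}. Choose a vertex $a'$ such that
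$$\sum_{l,n}(a'z)_{(l,n)}\ge\sum_{l,n}(az)_{(l,n)}=M\sum_l(Sz)_l .$$
We have $(a'z)_{(l,1)}\le b_l$. If $a'_{(l,n+1),i}=1$, then the row $(l,n)$ of $a$ has sum $1$ and involves only indices not exceeding $i$. Since $z$ is decreasing, it follows that $(a'z)_{(l,n+1)}\le(az)_{(l,n)}$. Hence $\sum_n(a'z)_{(l,n)}\le b_l+M(Sz)_l$.

The integer matrix $\big(\sum_na'_{(l,n),i}\big)_{l,i}$ has row and column sums at most $M$. By K\H{o}nig's theorem, it is a sum of $M$ partial permutation matrices, and their mean has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
(1) Apply Proposition~\ref{lower} with $q=0$ and $K=2^{k-1}$, and put $z=x\otimes\sigma$. Let $\eta=2/K\le\delta^2$ and
$$y''=(1-\eta)y'+\eta\,(y'\otimes\pi_2),$$
where both sequences are listed in decreasing order. Then
$$L_{y''}(t)=(1-\eta)L_{y'}(t)+\eta L_{y'}(t/2).$$
By monotonicity and concavity,
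$$L_{y'}(t/2)\le L_{y''}(t)\le L_{y'}\big((1-K^{-1})t\big)\le L_z(t).$$
Moreover, $L_z(t)\le L_{y'}(K2^ct)\le L_{y''}(2^{c+k}t)$. Thus $y''\preceq_{c+k,0}z$. Since $y''\ge(1-\eta)y'$, we have $P(y',y'')\le\sqrt\eta\le\delta$, and so $P(y,y'')\le\varepsilon+\delta$.

(2) Let $P(y,y')\le\varepsilon$ and $y'\preceq_{c,0}z=x\otimes\sigma$. Put
$$N=2^c,\qquad\eta=\delta^2/6,\qquad\kappa=3N/\eta,\qquad M=2^{c+k}.$$
Since $2^k\ge648\,\delta^{-6}$, we have $M\ge\kappa/\eta^2$. Let $S$ be the matrix given by Lemma~\ref{band} for $y'$ and $z$. Let $S'$ be obtained from $S$ by replacing with zero every entry $S_{li}$ for which $z_i>\eta My'_l$.

If the $l$-th row is changed, then $z_i>\eta My'_l$ for some $i\ge l/\kappa$. In this case,
$$(Sz)_l\le y'_l\le\frac{z_{\lceil l/\kappa\rceil}}{\eta M}.$$
Since $\sum_lz_{\lceil l/\kappa\rceil}\le\int_0^\infty z_{\lceil t/\kappa\rceil}\,dt=\kappa$, we obtain
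$$\sum_l(S'z)_l\ge(1-\eta)^2-\frac{\kappa}{\eta M}\ge1-3\eta .$$
Apply Lemma~\ref{round} to $S'$ with $b_l=\eta My'_l$. It gives a mean $R$ of $M$ finitely supported partial permutation matrices such that $Rz\le y'$ and $\sum_l(Rz)_l\ge1-3\eta$.

Extend each of these matrices to a permutation of $\mathbb N$, and let $y''$ be the mean of the corresponding $M$ rearrangements of $z$. Considering diagonal operators, we see that $y''\to_{c+k}z$. Both $y'$ and $y''$ dominate $Rz$, so that
$$\sum_l\sqrt{y'_ly''_l}\ge1-3\eta .$$
This sum does not decrease when $y''$ is put in decreasing order. Hence $P(y',y'')\le\sqrt{6\eta}=\delta$ and $P(y,y'')\le\varepsilon+\delta$.

By Lemma~\ref{basic}, a state with spectrum $y''$ can be converted exactly into $\phi$ by sending $c+k$ bits and discarding a state with spectrum $\sigma$. As in the proof of Theorem~\ref{main}, the same protocol converts $\psi$ into $\phi$ with error at most $\varepsilon+\delta$.
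\end{proof}

\begin{remark}\label{rem:slack}
The extra qubits in Theorem~\ref{main}(2) cannot be replaced with a bounded number of bits. Equivalently, one cannot take $\delta=0$ in Theorem~\ref{classical}(2) with any constant in place of $k$.

Let $n\ge2$ and $x=\pi_n$. Let $y$ consist of $n-1$ terms equal to $1/n$ and $n$ terms equal to $1/n^2$. Then $y\preceq_{1,0}x$, so one bit and ten qubits suffice for an exact conversion.

Consider an exact $(c,0)$-protocol. At each announcement, the receiver's marginal splits into the sum of the two new marginals. By induction on the number of steps, there are positive operators $\rho_m$ with spectra $x\otimes\tau^m$, at most $2^c$ in number, whose sum $\rho$ has spectrum $y$. Let $E$ be the eigenspace of $\rho$ for the eigenvalue $1/n$. For every unit vector $e\in E$,
$$\frac1n=\sum_m\langle\rho_me,e\rangle\le\sum_m\norm{\rho_m}=\frac1n\sum_m\tau^m_1\le\frac1n .$$
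Thus every non-zero $\rho_m$ has rank $n$, and its range contains $E$. It follows that $2n-1=\operatorname{rank}\rho\le n-1+2^c$, that is, $c\ge\log n$.
\end{remark}

\end{document}
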